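\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\me}{\mathcal E}
\newcommand{\ms}{\mathcal S}
\newcommand{\md}{\mathcal D}
\newcommand{\mh}{\mathcal H}
\newcommand{\mt}{\mathcal T}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfK}{\mathsf K}
\newcommand{\one}{\mathbf 1}

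\title[Massless electron limit for the VPB system]{The massless electron limit for renormalized solutions of the Vlasov--Poisson--Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We derive the Maxwell--Boltzmann law for electrons from the two-species Vlasov--Poisson--Boltzmann system on the three-dimensional torus. Let $\e^2$ be the electron-to-ion mass ratio and $\eta$ the electron collision frequency. If $\e\ll\eta\ll\e^{-1}$ and the data are well prepared, then every renormalized solution converges strongly to the classical solution of the ion Vlasov--Poisson system with thermalized electrons, whose temperature is determined by the conservation of energy. The error is of order $(\e/\eta+\e\eta)^{1/2}$. No bound uniform in $\e$ is assumed after the initial time, and neither the size of the limiting solution nor the length of the time interval is restricted. The condition $\e\ll\eta$ cannot be dropped. The proof combines a modulated free energy with a corrector that allows the entropy dissipation to absorb the error in the limiting equation.
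\end{abstract}

\maketitle

\section{Introduction}

This paper studies a plasma of ions and electrons when the mass of the electrons tends to zero. Let $g=g(x,v,t)$ and $f=f(x,v,t)$ be the distribution functions of the ions and of the electrons on $\T^3\times\R^3$, where $\T^3=\R^3/\mathbb Z^3$. We measure each velocity in the thermal unit of its species and time on the scale of the ions. The Vlasov--Poisson--Boltzmann (VPB) system of Bardos, Golse, Nguyen and Sentis \cite{BGNS18} is then
\begin{equation}\label{vpb}
\begin{aligned}
&\pa_t g+v\cdot\na_x g-\na_x\Phi\cdot\na_v g=0,\\
&\e\,\pa_t f+v\cdot\na_x f+\na_x\Phi\cdot\na_v f=\eta\,Q(f),\\
&-\Delta_x\Phi=\rho-n,\qquad \rho=\int_{\R^3}g\,dv,\quad n=\int_{\R^3}f\,dv.
\end{aligned}
\end{equation}
Here $\e^2$ is the ratio of the electron mass to the ion mass, and $\eta=\eta(\e)>0$ is the frequency of collisions between electrons. The Debye length and the total number of particles of each species are normalized to one. The collision operator is
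\[
Q(f)=Q^+(f)-Q^-(f)=\iint_{\R^3\times\Sp^2}B(v-v_*,\sigma)\,(f'f'_*-ff_*)\,d\sigma dv_*,
\]
where $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel $B(z,\sigma)\ge0$ depends on $|z|$ and on $\cos\vartheta=\sigma\cdot z/|z|$. We take it even in $\sigma$, since only its even part contributes to $Q$. We assume the DiPerna--Lions condition
\begin{equation}\label{B1}
B\in L^1_{\rm loc}(\R^3\times\Sp^2),\qquad \lim_{|v|\to\infty}\frac1{|v|^2}\int_{|z-v|\le1}\int_{\Sp^2}B(z,\sigma)\,d\sigma dz=0,
\end{equation}
and the lower bound
\begin{equation}\label{B2}
B(z,\sigma)\ge b_0\Big(\frac{|z|}{1+|z|^2}\Big)^k\quad\text{for }\vartheta\in I,
\end{equation}
with some $b_0>0$, $k\ge0$ and some nonempty open set $I\subset(0,\pi)$. Hard spheres and the usual hard and soft potentials with angular cutoff satisfy both conditions.

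In models of ion dynamics the electron equation is usually discarded, and the electron density is replaced by the \emph{Maxwell--Boltzmann law} $n=e^{\Phi/\theta}$. Our goal is to justify this step. We prove that, as $\e\to0$, the solutions of \eqref{vpb} converge to the solution of
\begin{equation}\label{lim}
\begin{aligned}
&\pa_t\bar g+v\cdot\na_x\bar g-\na_x\bar\Phi\cdot\na_v\bar g=0,\\
&-\Delta_x\bar\Phi=\bar\rho-\bar n,\qquad \bar\rho=\int_{\R^3}\bar g\,dv,\quad \bar n=e^{\bar\Phi/\theta},\\
&\frac32\theta(t)+\frac12\iint|v|^2\bar g\,dxdv+\frac12\int|\na_x\bar\Phi|^2dx=\bar\me_0 ,
\end{aligned}
\end{equation}
where $\bar\me_0$ is a constant. The electron temperature $\theta=\theta(t)$ is one of the unknowns. The limit of $f$ is
\begin{equation}\label{defM}
M(x,v,t):=\frac{1}{(2\pi\theta(t))^{3/2}}\exp\Big(\frac{\bar\Phi(x,t)-|v|^2/2}{\theta(t)}\Big).
\end{equation}

\subsection{Formal derivation}
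Define the energy, the entropy and the local entropy dissipation by
\[
\me:=\frac12\iint|v|^2(f+g)\,dxdv+\frac12\int|\na_x\Phi|^2dx,\qquad \ms(f):=\iint f\log f\,dxdv,
\]
and
\[
D(f):=\frac14\iiint B\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,d\sigma dv_*dv .
\]
Smooth solutions of \eqref{vpb} conserve $\me$ and satisfy $\ms(f(t))+\md(t)=\ms(f(0))$, where
\[
\md(t):=\frac\eta\e\int_0^t\!\!\int D(f)\,dxds .
\]
Hence $D(f)$ is at most of order $\e/\eta$, and $f$ approaches a local Maxwellian if $\e\ll\eta$. The size of $Q(f)$ is about $\sqrt{D(f)}$, so that $\eta Q(f)$ is at most of order $\sqrt{\e\eta}$. If also $\eta\ll\e^{-1}$, the limiting Maxwellian therefore solves
\[
v\cdot\na_xf+\na_x\bar\Phi\cdot\na_vf=0 .
\]
Suppose that it is at rest, with density $\bar n$ and temperature $\theta$. Comparing the powers of $v$ gives $\na_x\theta=0$ and $\theta\na_x\log\bar n=\na_x\bar\Phi$. After fixing the additive constant in $\bar\Phi$ we obtain \eqref{defM}. The conservation of $\me$ then gives the last line of \eqref{lim}.

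The two small parameters have a physical meaning. On the time scale of the ions, $\e/\eta$ is the time between two collisions of an electron, and $\e\eta$ is the time that heat needs to diffuse across the torus.

\subsection{Literature review}
With a prescribed constant temperature, the first two lines of \eqref{lim} form the Vlasov--Poisson system with massless electrons. We refer to \cite{Bou91,GI21} for its Cauchy problem and to \cite{HK11} for its quasineutral limit. When the electrons are in contact with a thermal bath through a linear Fokker--Planck operator, the bath fixes the temperature and the free energy is a Lyapunov functional. In that setting the Maxwell--Boltzmann law was obtained as a long time limit in \cite{BD95}, and the massless limit was studied in \cite{Her16}. A derivation from the two-fluid Euler--Poisson system is given in \cite{GGPS20}.

For a closed plasma, the closest work is \cite{BGNS18}. That paper identifies the system \eqref{lim} and proves its global well-posedness. It derives \eqref{lim} from \eqref{vpb}, in a bounded domain with $\eta$ bounded and $\eta/\e\to\infty$, under the hypothesis that the solutions are regular enough, uniformly in $\e$. No such bounds are known for large data. Flynn and Guo \cite{FG24} later proved the massless limit for the Vlasov--Poisson--Landau system, which also contains ion--ion and ion--electron collisions. Their result concerns strong solutions, locally in time, with electrons close to the Maxwell--Boltzmann state in weighted Sobolev norms.

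For general data, the available global solutions are the renormalized solutions of DiPerna and Lions \cite{DL89,Lio94}. They are not known to conserve energy or to satisfy the local balances of momentum and energy. According to the recent preprint \cite{OAI26}, they need not be unique even without a field. The loss of energy is a serious obstacle here, because it is the energy that determines $\theta$. To our knowledge, \eqref{lim} has not been derived from weak solutions, nor on long time intervals without a priori assumptions.

\subsection{Contribution}
We derive \eqref{lim} from arbitrary renormalized solutions with well-prepared data, with a rate, on every interval on which the limiting solution is classical. This removes the regularity hypothesis of \cite{BGNS18} in the periodic setting. It also allows $\eta$ to be unbounded, up to $o(\e^{-1})$.

The strategy comes from the work of Carrillo, Choi and Peng \cite{CCP22} on a small mass limit for electrons in a thermal bath. They add the modulated Coulomb energy to a relative entropy, regard the limit as a solution of the original balance laws up to an error, and absorb that error into the dissipation. Their method builds on \cite{Yau91,Bre00}. We multiply the relative entropy by the unknown temperature, as in the relative energy of \cite{FN12}. Since $\theta$ does not depend on $x$, we do not meet the cubic velocity moment that obstructs nonisothermal fluid limits \cite{SR09,Alv26}. Two other difficulties arise.

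First, the error produced by $M$ in the electron equation is $\e\pa_tM$, and $\pa_t\log M$ is a collision invariant. In contrast to the friction in \cite{CCP22}, the collisions do not control such an error. We construct a corrector $\chi$ whose derivative along the electron trajectories has the same fluid moments as $\pa_t\log M$ (Lemma \ref{lem_cor}). The solvability conditions are exactly the conservation of mass and energy in \eqref{lim}. Testing the renormalized equation with $\chi$ turns the error into terms that the dissipation does control (Lemma \ref{lem_err}). This step uses no local conservation law for the electrons.

Second, the ions are collisionless and not monokinetic, so they have no modulated kinetic energy in the sense of \cite{Bre00,CCP22}. The work done on fast ions by a field that is only square integrable cannot be estimated directly. We split the kinetic energy of the ions at a moving radius $R(t)$. The work on the fast part then cancels through the total energy inequality, and the slow part is controlled in $L^2$.

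Several tools are borrowed. The use of a renormalized fluctuation goes back to \cite{BGL93}, and the relaxation estimate in Lemma \ref{lem_relax} follows Saint-Raymond \cite{SR09}. Test functions that are cubic in $v$ and solve elliptic problems in $x$ appear in the linear coercivity estimates of \cite{EGKM13}; see also \cite{DMS15}.

\subsection{Notation}
We write $\jv=(1+|v|^2)^{1/2}$, $\na=\na_x$ and $\Delta=\Delta_x$. Unless a domain is indicated, integrals in $x$, $v$ and $\sigma$ are taken over $\T^3$, $\R^3$ and $\Sp^2$. The constants $C,c>0$, including those hidden in $\ls$, depend only on $B$, $T$ and the limiting solution. In particular they do not depend on $\e$, $\eta$ or $(f,g)$. A \emph{collision invariant} is a linear combination of $1,v_1,v_2,v_3,|v|^2$. We fix $\xi\in C_c^\infty(\R^3;[0,1])$ with $\xi=1$ for $|v|\le1$ and $\xi=0$ for $|v|\ge2$, and set $\xi_L(v)=\xi(v/L)$. Finally,
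\[
W:=\Phi-\bar\Phi,\qquad \mt:=v\cdot\na_x+\na\bar\Phi\cdot\na_v,\qquad\text{so that}\quad \mt M=0 .
\]

\subsection{Main result}
We begin with the two classes of solutions. The initial data $f_0,g_0\ge0$ have unit mass and finite energy $\me_0$, with $g_0\in L^\infty$ and $f_0\log f_0\in L^1$.

\begin{definition}\label{def_ren}
A pair of nonnegative functions $(f,g)$ is a renormalized solution of \eqref{vpb} on $[0,T]$ if the following conditions hold.
\begin{itemize}
\item[(i)] For a.e.\ $t$, both $f(t)$ and $g(t)$ have unit mass. Moreover $f\log f\in L^\infty(0,T;L^1)$, $g$ is bounded, and $\Phi\in L^\infty(0,T;H^1)$ solves the Poisson equation.
\item[(ii)] The function $g$ solves the first equation of \eqref{vpb} in the sense of distributions with datum $g_0$, and $\|g(t)\|_{L^2}\le\|g_0\|_{L^2}$ for a.e.\ $t$.
\item[(iii)] The functions $Q^\pm(f)/(1+f)$ belong to $L^1_{\rm loc}(\T^3\times\R^3\times[0,T])$. For every $\beta\in C^1([0,\infty))$ such that $(1+y)\beta'(y)$ is bounded,
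\[
(\e\pa_t+v\cdot\na_x+\na\Phi\cdot\na_v)\beta(f)=\eta\,\beta'(f)Q(f)
\]
in the sense of distributions, with datum $\beta(f_0)$.
\item[(iv)] For a.e.\ $t$, we have $\me(t)\le\me_0$ and $\ms(f(t))+\md(t)\le\ms(f_0)$.
\end{itemize}
\end{definition}

\begin{definition}\label{def_cl}
A triple $(\bar g,\bar\Phi,\theta)$ is a classical solution of \eqref{lim} on $[0,T]$ if it satisfies \eqref{lim}, if $\bar g\in C^1_c(\T^3\times\R^3\times[0,T])$ is nonnegative with unit mass, and if
\[
\bar\Phi\in C([0,T];C^1(\T^3)),\qquad \theta\in C([0,T];(0,\infty)).
\]
\end{definition}

Definition \ref{def_ren} is the usual one. The DiPerna--Lions construction of global solutions was extended to self-consistent fields in \cite{Lio94,Mis00}; see also \cite{ASR19}. These references do not contain a collisionless species. Such a species enters the electron equation only through $\rho$, which the energy bounds in $L^\infty(0,T;L^{5/3})$, so the field keeps the $W^{1,1}$ regularity on which the construction rests. We do not reproduce the construction, and none of our proofs uses it. The lifespan of classical solutions of \eqref{lim} is discussed in Remark \ref{rmk_glob}.

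Given a classical solution, fix $R_0\ge1$ such that $\bar g$ is supported in $\{|v|\le R_0\}$, and let
\[
R(t):=R_0+t\,\|\na\bar\Phi\|_{L^\infty(\T^3\times(0,T))}.
\]
With $h(f|M):=f\log(f/M)-f+M\ge0$, our modulated energy is
\[
\sfH(t):=\theta\iint h(f|M)\,dxdv+\frac12\|\na(\Phi-\bar\Phi)\|_{L^2}^2+\frac12\|g-\bar g\|_{L^2}^2+\frac12\iint\big(|v|^2-R^2\big)_+\,g\,dxdv .
\]
We write $\sfH_0$ for its value on the initial data.

\begin{theorem}\label{thm_main}
Assume \eqref{B1} and \eqref{B2}, and let $(\bar g,\bar\Phi,\theta)$ be a classical solution of \eqref{lim} on $[0,T]$. There are constants $\kappa_0\in(0,1]$ and $C>0$, depending only on $B$, $T$ and this solution, with the following property. If
\[
\kappa:=\frac\e\eta+\e\eta\le\kappa_0,
\]
then every renormalized solution of \eqref{vpb} on $[0,T]$ satisfies
\begin{equation}\label{main_est}
\esssup_{0\le t\le T}\sfH(t)+\md(T)\le C\Big(\sfH_0+\frac\e\eta+\e\eta\Big).
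\end{equation}
\end{theorem}

\begin{corollary}\label{cor_main}
In the setting of Theorem \ref{thm_main}, assume also that $\sfH_0\le1$. Then, for a.e.\ $t\in[0,T]$,
\[
\|\jv^2(f-M)\|_{L^1}+\|\jv^2(g-\bar g)\|_{L^1}+\|g-\bar g\|_{L^2}+\|\na(\Phi-\bar\Phi)\|_{L^2}\le C(\sfH_0+\kappa)^{1/2}.
\]
In particular, if $\sfH_0\to0$, $\eta/\e\to\infty$ and $\e\eta\to0$, then
\[
n\to e^{\bar\Phi/\theta}\quad\text{in }L^\infty(0,T;L^1(\T^3)),\qquad \frac13\iint|v|^2f\,dxdv\to\theta\quad\text{in }L^\infty(0,T).
\]
\end{corollary}

The next statement shows that the condition $\e\ll\eta$, and the term $\e/\eta$ in \eqref{main_est}, cannot be improved in our class of kernels.

\begin{proposition}\label{prop_sharp}
Let $B\in L^1(\R^3\times\Sp^2)$, and consider a classical solution of \eqref{lim} for which $\|M(t)\|_{L^2}$ is not constant on $[0,T]$. This holds, for instance, if $\bar\rho(0)\equiv1$ and $\pa_t\bar\rho(0)\not\equiv0$. Suppose that $\sfH_0+\esssup_{[0,T]}\sfH\to0$ along a sequence of renormalized solutions. Then $\eta/\e\to\infty$, and there is $c_0>0$ such that $\md(T)\ge c_0\,\e/\eta$ for all but finitely many terms of the sequence.
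\end{proposition}

\begin{remark}
The data $f_0=M(0)$, $g_0=\bar g(0)$ have $\sfH_0=0$. More generally, $\sfH_0\to0$ requires no regularity, upper bound or lower bound for $f_0$. It does require that the electrons start near equilibrium in the entropy sense, so initial layers are not covered. We also do not treat the Landau operator or collisions involving ions. Formally, the temperature ceases to be uniform when $\e\eta$ is of order one, but we do not prove that $\e\eta\to0$ is necessary.
\end{remark}

\subsection{Organization of paper}
Section \ref{sec:pre} collects the entropy estimates and constructs the corrector. Theorem \ref{thm_main}, Corollary \ref{cor_main} and Proposition \ref{prop_sharp} are proved in Section \ref{sec:main}. Section \ref{sec:reg}, which is independent of the other two, establishes the time regularity of $(\bar\Phi,\theta)$ used throughout.

\section{Preliminaries}\label{sec:pre}

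The functions $\theta$ and $\bar n$ take values in a compact subset of $(0,\infty)$. Hence $M$ is comparable, uniformly in $(x,t)$, to
\[
m(v):=e^{-|v|^2/(2\theta)}.
\]
By Proposition \ref{prop_reg} below, $M$ is of class $C^1$ and $|\pa_t\log M|\ls\jv^2$.

\subsection{Relative entropy and dissipation}
We denote the local and the total relative entropy by
\[
H(x,t):=\int h(f|M)\,dv,\qquad \mh(t):=\int H\,dx\ls\sfH(t).
\]
We use two measures of the fluctuation of $f$ around $M$:
\[
\alpha:=\sqrt G-1,\qquad u:=\gamma(G),\qquad\text{where}\quad G:=\frac fM,\quad\gamma(y):=\frac{2(y-1)}{y+1}.
\]
Direct computation gives
\[
u-2\alpha=-\frac{2\alpha^2\sqrt G}{1+G},\qquad f-M-Mu=M\frac{(G-1)^2}{G+1},\qquad G\gamma'(G)=1-\frac{u^2}4 .
\]
From these identities and $y\log y-y+1\ge(\sqrt y-1)^2$ we obtain
\begin{equation}\label{elem}
\begin{gathered}
M\alpha^2\le h(f|M),\qquad |u|\le\min\{2,3|\alpha|\},\\
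|u-2\alpha|\le\min\{\alpha^2,2|\alpha|\},\qquad 0\le f-M-Mu\le2M\alpha^2 .
\end{gathered}
\end{equation}
Also, $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ implies
\begin{equation}\label{hell}
\iiint B\Big(\sqrt{f'f'_*}-\sqrt{ff_*}\Big)^2d\sigma dv_*dv\le D(f).
\end{equation}

\begin{lemma}\label{lem_basic}
We have
\begin{equation}\label{ckp}
\iint\jv^2|f-M|\,dxdv\ls\mh^{1/2}+\mh .
\end{equation}
Moreover, for a.e.\ $(x,t)$ and every bounded function $\omega=\omega(v)$,
\begin{equation}\label{Qbd}
\int|\omega\,Q(f)|\,dv\le2\sqrt{D(f)}\Big(\iiint B\,\omega^2ff_*\,d\sigma dv_*dv\Big)^{1/2}+\|\omega\|_{L^\infty}D(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_0(y)=(1+y)\log(1+y)-y$, so that $h(f|M)=Mh_0(G-1)$. Since $h_0(|y|)\le h_0(y)$ for $y\ge-1$, Young's inequality gives $p|y|\le h_0(y)+e^p-1-p$ for $p\ge0$. Take $p=\lambda\jv^2$, with $0<\lambda\le\lambda_0$ and $\lambda_0$ small, and integrate against $M$. This yields
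\[
\lambda\iint\jv^2|f-M|\,dxdv\le\mh+C\lambda^2,
\]
and \eqref{ckp} follows by optimizing in $\lambda$. For \eqref{Qbd}, write
\[
|f'f'_*-ff_*|\le2\sqrt{ff_*}\,\Big|\sqrt{f'f'_*}-\sqrt{ff_*}\Big|+\Big(\sqrt{f'f'_*}-\sqrt{ff_*}\Big)^2,
\]
and apply the Cauchy--Schwarz inequality and \eqref{hell}.
\end{proof}

\subsection{Relaxation estimate}
After shrinking and symmetrizing $I$, we may assume that it is symmetric about $\pi/2$ and that its closure lies in $(0,\pi)$. Put
\[
B_0(z,\sigma):=\Big(\frac{|z|}{1+|z|^2}\Big)^k\one_{\vartheta\in I}\le1,\qquad d\Lambda:=B_0\,mm_*\,d\sigma dv_*dv,
\]
and $\varphi^\sharp:=\varphi'+\varphi'_*-\varphi-\varphi_*$. The measure $\Lambda$ is invariant under $v\leftrightarrow v_*$, under $v'\leftrightarrow v'_*$, and under the exchange of $(v,v_*)$ with $(v',v'_*)$. The following lemma is a version of the classical coercivity estimate of Hilbert and Grad. We prove it because $B_0$ is degenerate.

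\begin{lemma}\label{lem_gap}
Every $\varphi\in L^2(m\,dv)$ can be written as $\varphi=\varphi_\parallel+\varphi_\perp$, where $\varphi_\parallel$ is a collision invariant and
\[
|\varphi_\parallel(v)|\ls\jv^2\|\varphi\|_{L^2(m\,dv)},\qquad \int\jv^{-k}\varphi_\perp^2\,m\,dv\ls\int(\varphi^\sharp)^2d\Lambda .
\]
\end{lemma}

\begin{proof}
Dilating $v$ by $\sqrt\theta$ changes $B_0$ by a factor bounded above and below, so we may take $\theta=1$. The marginal of $\Lambda$ in $v$ is $\nu m\,dv$, where $\nu:=\iint B_0m_*\,d\sigma dv_*$ satisfies $\jv^{-k}\ls\nu\ls1$. By the symmetries of $\Lambda$,
\begin{equation}\label{form}
\frac14\int(\varphi^\sharp)^2d\Lambda=\int\varphi^2\nu m\,dv+\int\varphi\varphi_*\,d\Lambda-2\int\varphi\varphi'\,d\Lambda .
\end{equation}

We show that the last two forms are compact on $L^2(\nu m\,dv)$. The marginal of $\Lambda$ in $(v,v_*)$ has a density bounded by $Cmm_*$. For the marginal in $(v,v')$ we use Carleman's variables $a=v'-v\in\R^3$ and $b=v'_*-v\in a^\perp$, see \cite{Vil02}. In these variables
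\[
v_*=v+a+b,\qquad d\sigma dv_*=\frac{4\,db\,da}{|a|\,|a+b|},
\]
where $db$ is the Lebesgue measure on the plane $a^\perp$. On the support of $B_0$ we have $|b|\ls|a|=|v_*-v'_*|$, and hence $|v|+|v'|\ls|v_*|+|v'_*|$. Since $mm_*=(mm'm_*m'_*)^{1/2}$, the density of this marginal is at most
\[
C\sqrt{mm'}\,e^{-c(|v|^2+|v'|^2)}\int_{b\in a^\perp,\ |b|\le C|a|}\frac{db}{|a|^2}\ls\sqrt{mm'}\,e^{-c(|v|^2+|v'|^2)} .
\]
As $\nu^{-1}$ grows at most polynomially, both forms are given by Hilbert--Schmidt operators. Thus \eqref{form} is the quadratic form of a nonnegative compact perturbation of the identity. It is therefore coercive on the orthogonal complement of its null space.

Let $\varphi$ belong to the null space. For a.e.\ value of $(v+v_*,|v-v_*|)$, the function $\sigma\mapsto\varphi'+\varphi'_*$ takes equal values at a.e.\ pair of points of $\Sp^2$ whose angle lies in the open set $I$. By Fubini's theorem it is a.e.\ constant near each point, and hence on $\Sp^2$. So $\varphi^\sharp=0$ for a.e.\ $(v,v_*,\sigma)$. The measurable solutions of this equation are the collision invariants \cite{AC90}. It remains to take for $\varphi_\parallel$ the orthogonal projection of $\varphi$ onto them in $L^2(\nu m\,dv)$.
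\end{proof}

\begin{lemma}\label{lem_relax}
For a.e.\ $(x,t)$,
\begin{equation}\label{rel1}
\int\jv^2M\alpha^2\,dv\ls H+\sqrt{D(f)} .
\end{equation}
If $|\Psi(v)|\le\jv^4$ and $\Psi$ is orthogonal to the collision invariants in $L^2(M\,dv)$, then
\begin{equation}\label{rel2}
\Big|\int\Psi Mu\,dv\Big|\ls H+\sqrt{D(f)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $M'M'_*=MM_*$,
\[
\frac{\sqrt{f'f'_*}-\sqrt{ff_*}}{\sqrt{MM_*}}=\alpha^\sharp+\alpha'\alpha'_*-\alpha\alpha_* .
\]
By $B_0\le1$ and \eqref{elem}, we have $\|\alpha'\alpha'_*\|_{L^2(\Lambda)}=\|\alpha\alpha_*\|_{L^2(\Lambda)}\ls H$. Together with \eqref{B2} and \eqref{hell}, this gives $\|\alpha^\sharp\|_{L^2(\Lambda)}\ls H+\sqrt{D(f)}$. Lemma \ref{lem_gap} now provides a decomposition $\alpha=\alpha_\parallel+\alpha_\perp$ with
\begin{equation}\label{split}
|\alpha_\parallel|\ls\jv^2\sqrt H,\qquad \Big(\int\jv^{-k}M\alpha_\perp^2\,dv\Big)^{1/2}\ls H+\sqrt{D(f)} .
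\end{equation}

Let $A:=\{v:|\alpha|\le m^{-1/4}\}$. On $A$ we have $\alpha^2\le|\alpha||\alpha_\parallel|+m^{-1/4}|\alpha_\perp|$. The Cauchy--Schwarz inequality and \eqref{split} give
\begin{equation}\label{onA}
\int_A\jv^4M\alpha^2\,dv\ls H+\sqrt{D(f)} .
\end{equation}
Outside $A$ we have $\alpha>m^{-1/4}\ge1$, so that $\log G\ge\max\{\log4,|v|^2/(4\theta)\}$. Since $h(f|M)\ge f(\log G-1)$ and $\log 4>1$, it follows that
\begin{equation}\label{offA}
\jv^2M\alpha^2\ls h(f|M),\qquad \jv^4M|\alpha|\le\jv^4m^{1/4}M\alpha^2\ls h(f|M)\qquad\text{on }\R^3\setminus A .
\end{equation}
Estimate \eqref{rel1} follows from \eqref{onA} and \eqref{offA}. For \eqref{rel2}, orthogonality gives
\[
\int\Psi Mu\,dv=2\int\Psi M\alpha_\perp\,dv+\int\Psi M(u-2\alpha)\,dv .
\]
The first integral is bounded by \eqref{split}. In the second we use $|u-2\alpha|\le\alpha^2$ and \eqref{onA} on $A$, and $|u-2\alpha|\le2|\alpha|$ and \eqref{offA} outside $A$.
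\end{proof}

\subsection{The corrector}

\begin{lemma}\label{lem_cor}
There are vector fields $a,b\in C^1(\T^3\times[0,T];\R^3)$ such that
\[
\chi(x,v,t):=v\cdot\Big(a(x,t)+\Big(\frac{|v|^2}{\theta}-5\Big)b(x,t)\Big)
\]
has the following properties.
\begin{itemize}
\item[(i)] $\displaystyle\na\cdot\int v\chi M\,dv=\pa_t\bar n$.
\item[(ii)] The function $\Psi:=\mt\chi-\pa_t\log M$ satisfies $|\Psi|\ls\jv^4$. For every $(x,t)$, it is orthogonal to the collision invariants in $L^2(M\,dv)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E:=|v|^2/2-\bar\Phi$, so that $\mt E=0$, and define
\[
q_0:=\int\pa_tM\,dv=\pa_t\bar n,\qquad q_1:=\int E\,\pa_tM\,dv=\frac32\pa_t(\theta\bar n)-\bar\Phi\,\pa_t\bar n .
\]
By Proposition \ref{prop_reg}, both functions belong to $C^1([0,T];W^{1,4}(\T^3))$ and have mean zero. The fields $J_i:=\na\Delta^{-1}q_i$ thus lie in $C^1([0,T];W^{2,4}(\T^3))\subset C^1(\T^3\times[0,T])$.

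For a standard Gaussian vector $w\in\R^3$, the means of $w_1^2$, $w_1^2|w|^2$ and $w_1^2|w|^4$ are $1$, $5$ and $35$. Therefore
\[
\int v\chi M\,dv=\theta\bar n\,a,\qquad \int vE\chi M\,dv=\Big(\frac52\theta-\bar\Phi\Big)\theta\bar n\,a+5\theta^2\bar n\,b .
\]
These moments equal $J_0$ and $J_1$ if we choose
\[
a:=\frac{J_0}{\theta\bar n},\qquad b:=\frac{J_1-(\frac52\theta-\bar\Phi)J_0}{5\theta^2\bar n}.
\]
This proves (i). Since $\mt M=\mt E=0$, for $i=0,1$ we have
\[
\int E^iM\,\mt\chi\,dv=\int\mt(E^iM\chi)\,dv=\na\cdot J_i=q_i=\int E^iM\,\pa_t\log M\,dv .
\]
Hence $\Psi$ is orthogonal to $1$ and $|v|^2$. It is an even polynomial in $v$ of degree at most four with bounded coefficients, so it is also orthogonal to $v$.
\end{proof}

\section{Proofs of Theorem \ref{thm_main} \& Corollary \ref{cor_main}}\label{sec:main}

We record first how velocity cutoffs are removed. Let $w\ge0$ be bounded, with $\jv^2w\in L^\infty(0,T;L^1)$. The function $w_L:=\int_{L\le|v|\le2L}w\,dv$ is $O(L^3)$ in $L^\infty(\T^3)$ and $O(L^{-2})$ in $L^1(\T^3)$, hence $O(L^{1/2})$ in $L^2(\T^3)$. Since $\na\Phi\in L^\infty(0,T;L^2)$,
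\begin{equation}\label{cut}
\int_0^T\!\!\iint w\,|\na\Phi|\,|\na_v\xi_L|\,dxdvdt=O(L^{-1/2})\qquad\text{as }L\to\infty .
\end{equation}
This limit is always taken for a fixed solution.

\subsection{Modulated energy estimate}
The entropy inequality is available only from the initial time, while its weight $\theta$ varies. For this reason we keep track of the total entropy production and set
\[
\Sigma(t):=\ms(f_0)-\ms(f(t))\ge\md(t)\ge0,\qquad \sfK(t):=\sfH(t)+\theta(t)\Sigma(t).
\]

\begin{proposition}\label{prop_mod}
The function $\sfK$ is essentially bounded on $[0,T]$. For a.e.\ $t$,
\begin{equation}\label{mod}
\sfK(t)\le\sfH_0+C\int_0^t\sfK\,ds+\int_0^t\ell\,ds,
\end{equation}
where
\[
\ell:=\int W\,\pa_t\bar n\,dx-\theta\iint(f-M)\,\pa_t\log M\,dxdv .
\]
\end{proposition}

\begin{proof}
Let $\mu(t):=\frac32\theta\log(2\pi\theta)$, so that $\theta\log M=\bar\Phi-|v|^2/2-\mu$. As $f$ and $M$ have unit mass,
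\begin{align*}
\theta\mh&=\theta\ms(f)+\frac12\iint|v|^2f\,dxdv-\int\bar\Phi n\,dx+\mu,\\
\frac12\|\na W\|_{L^2}^2&=\frac12\|\na\Phi\|_{L^2}^2-\int\bar\Phi(\rho-n)\,dx+\frac12\|\na\bar\Phi\|_{L^2}^2 .
\end{align*}
The terms containing $\bar\Phi n$ cancel in the sum. Using $(|v|^2-R^2)_+=|v|^2-\min\{|v|^2,R^2\}$, we obtain
\begin{equation}\label{Kid}
\sfK=\me+\frac12\|g\|_{L^2}^2+\frac12\|\bar g\|_{L^2}^2+\theta\ms(f_0)+\mu+\frac12\|\na\bar\Phi\|_{L^2}^2-\iint\psi g\,dxdv,
\end{equation}
where
\[
\psi:=\bar\Phi+\frac12\min\{|v|^2,R^2\}+\bar g .
\]
In particular $\sfK$ is essentially bounded. By Definition \ref{def_ren} and the conservation of $\|\bar g\|_{L^2}$, the first three terms of \eqref{Kid} do not exceed their initial values.

The function $\psi$ is bounded and Lipschitz, and $\na_v\psi$ has compact support. By mollification, $\psi\xi_L$ is an admissible test function for the ion equation, and \eqref{cut} lets us send $L\to\infty$. We use the equation for $\bar g$ and the identity $\int\bar g\na_v\bar g\,dv=0$. In the sense of distributions in time, and with the initial value given by $g_0$, this gives
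\begin{align*}
-\frac d{dt}\iint\psi g\,dxdv&=\iint(g-\bar g)\,\na W\cdot\na_v\bar g\,dxdv-\int\rho\,\pa_t\bar\Phi\,dx\\
&\quad+\iint_{|v|<R}g\,v\cdot\na W\,dxdv-\iint_{|v|>R}g\,(RR'+v\cdot\na\bar\Phi)\,dxdv .
\end{align*}
Set $\bar j:=\int v\bar g\,dv$. Recall that $\bar g=0$ for $|v|>R$, and note that $\frac d{dt}\frac12\|\na\bar\Phi\|_{L^2}^2=\int(\bar\rho-\bar n)\pa_t\bar\Phi\,dx$. Then \eqref{Kid} yields
\[
\sfK(t)\le\sfH_0+\int_0^t(I_1+I_2+I_3)\,ds,
\]
with
\begin{align*}
I_1&:=\iint(g-\bar g)\,\na W\cdot\big(\na_v\bar g+v\one_{|v|<R}\big)\,dxdv,\\
I_2&:=-\iint_{|v|>R}g\,(RR'+v\cdot\na\bar\Phi)\,dxdv,\\
I_3&:=\theta'\ms(f_0)+\mu'+\int(\bar\rho-\bar n-\rho)\,\pa_t\bar\Phi\,dx+\int\bar j\cdot\na W\,dx .
\end{align*}

The bracket in $I_1$ is bounded and compactly supported, so
\[
I_1\ls\|g-\bar g\|_{L^2}\|\na W\|_{L^2}\ls\sfH .
\]
Since $|\na\bar\Phi|\le R'$ and $R\ge1$,
\[
I_2\le R'\iint(|v|-R)_+\,g\,dxdv\le\frac{R'}2\iint(|v|^2-R^2)_+\,g\,dxdv\ls\sfH .
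\]

For $I_3$, the continuity equation gives $\int\bar j\cdot\na W\,dx=\int W\pa_t\bar\rho\,dx$. The two Poisson equations give $\rho-\bar\rho=-\Delta W+n-\bar n$, and hence
\[
\int(\rho-\bar\rho)\,\pa_t\bar\Phi\,dx=\int W\,\pa_t(\bar\rho-\bar n)\,dx+\int(n-\bar n)\,\pa_t\bar\Phi\,dx .
\]
The pairing is legitimate because $\pa_t\bar\Phi\in W^{1,4}(\T^3)\subset C(\T^3)\cap H^1(\T^3)$. Consequently
\begin{align*}
I_3&=\theta'\ms(f_0)+\mu'-\int n\,\pa_t\bar\Phi\,dx+\int W\pa_t\bar n\,dx\\
&=\theta'\ms(f_0)-\iint f\,\pa_t(\theta\log M)\,dxdv+\int W\pa_t\bar n\,dx .
\end{align*}
Finally, $\ms(f_0)-\iint f\log M\,dxdv=\Sigma+\mh$ and $\iint\pa_tM\,dxdv=0$. Therefore
\[
I_3=\theta'(\Sigma+\mh)+\ell\le C\sfK+\ell,
\]
which proves \eqref{mod}.
\end{proof}

The term $\ell$ is linear in the deviation from the limit, and a direct estimate would give only $\ell\ls\sqrt{\sfH}+\sfH$. The corrector gives the following better bound.

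\begin{lemma}\label{lem_err}
Let $\e\le1$. For a.e.\ $t\in[0,T]$,
\[
\int_0^t\ell\,ds\ls\e+\int_0^t\sfH\,ds+(1+\eta)\int_0^t(1+\sfH)^{1/2}\Big(\int D(f)\,dx\Big)^{1/2}ds+\sqrt\e\,\md(t).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a moment of $u$.} Let $\chi$ and $\Psi$ be as in Lemma \ref{lem_cor}. Since $\pa_t\log M=\mt\chi-\Psi$, we have
\begin{equation}\label{elldec}
\ell=-\ell_0+\theta\iint\Psi Mu\,dxdv-\theta\iint(f-M-Mu)\,\pa_t\log M\,dxdv,
\end{equation}
where, by Lemma \ref{lem_cor} (i),
\[
\ell_0:=\theta\iint uM\,\mt\chi\,dxdv-\int W\pa_t\bar n\,dx=\iint M\big(\theta u\,\mt\chi+\chi\,v\cdot\na W\big)\,dxdv .
\]
By \eqref{elem} and Lemma \ref{lem_relax}, the last two terms in \eqref{elldec} are bounded by
\begin{equation}\label{easy}
C\int\Big(H+\sqrt{D(f)}\Big)dx\ls\sfH+\Big(\int D(f)\,dx\Big)^{1/2}.
\end{equation}
It remains to estimate $\int_0^t\ell_0\,ds$.

\emph{Step 2: the equation for $u$.} Write $\mathcal L:=\e\pa_t+\mt+\na W\cdot\na_v$ for the transport operator of the electrons. Then $\mathcal L\log M=\e\pa_t\log M-v\cdot\na W/\theta$. We claim that
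\begin{equation}\label{equ}
\mathcal Lu=\frac\eta M\gamma'(G)Q(f)-\Big(1-\frac{u^2}4\Big)\Big(\e\,\pa_t\log M-\frac{v\cdot\na W}\theta\Big)
\end{equation}
in the sense of distributions, with datum $\gamma(f_0/M(0))$.

This is the chain rule, which we justify as follows. With $r:=1/(1+f)$, we have $u=\Xi(r,M)$, where
\[
\Xi(r,y):=2-\frac{4ry}{1-r+ry}
\]
is smooth on $[0,1]\times(0,\infty)$. Each power $r^i$ is an admissible renormalization in Definition \ref{def_ren}, and $M\in C^1$. So the chain rule holds when $\Xi$ is replaced by a polynomial. On a bounded set of velocities, $M$ stays in a compact interval $Y\subset(0,\infty)$, and we can approximate $\Xi$ by polynomials in $C^1([0,1]\times Y)$. Since $r^2Q(f)$ and $\mathcal LM$ are locally integrable, we may pass to the limit and obtain \eqref{equ}.

\emph{Step 3: testing with the corrector.} Put
\[
L:=\e^{-1/6},\qquad \chi_L:=\chi\,\xi_L .
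\]
We test \eqref{equ} with $\theta M\chi_L$, which is $C^1$ and compactly supported. Using $\mt M=0$, we find for a.e.\ $t$
\[
\int_0^t\ell_0\,ds=\e\Big[\theta\iint uM\chi_L\,dxdv\Big]_0^t-\int_0^t(K_1+K_2+K_3+K_4)\,ds,
\]
where
\begin{align*}
K_1&:=\iint M\big(\theta u\,\mt(\chi_L-\chi)+(\chi_L-\chi)\,v\cdot\na W\big)\,dxdv,\\
K_2&:=\e\iint\Big(u\,\pa_t(\theta M\chi_L)-\theta\Big(1-\frac{u^2}4\Big)\chi_L\,\pa_tM\Big)dxdv,\\
K_3&:=\iint\na W\cdot\Big(\theta u\,\na_v(M\chi_L)-\frac{u^2}4M\chi_L\,v\Big)dxdv,\\
K_4&:=\eta\,\theta\iint\chi_L\gamma'(G)Q(f)\,dxdv .
\end{align*}

The functions $\chi_L$ and their first derivatives grow at most polynomially in $v$, uniformly in $L\ge1$, and $|u|\le2$. Hence the boundary term and $K_2$ are $O(\e)$. The integrand of $K_1$ vanishes for $|v|\le L$, so the Gaussian decay of $M$ gives
\[
|K_1|\ls L^{-6}\big(1+\|\na W\|_{L^2}\big)\ls\e+\sfH .
\]
By \eqref{elem},
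\[
|K_3|\ls\int|\na W|\int\jv^4M|\alpha|\,dv\,dx\ls\|\na W\|_{L^2}\,\mh^{1/2}\ls\sfH .
\]

For $K_4$ we apply \eqref{Qbd} with $\omega=\chi_L\gamma'(G)$. As $\gamma'(G)=4/(1+G)^2$, we have
\[
\|\omega\|_{L^\infty}\ls L^3=\e^{-1/2},\qquad \omega^2f\ls\jv^6M .
\]
Covering $\R^3$ by unit balls and using \eqref{B1}, we see that
\[
\iint B(v-v_*,\sigma)\,\jv^6M(v)\,d\sigma dv\ls\langle v_*\rangle^2 .
\]
Moreover $\iint\jv^2f\,dxdv\ls1+\sfH$ by \eqref{ckp}. The Cauchy--Schwarz inequality in $x$ now gives
\[
|K_4|\ls\eta\,(1+\sfH)^{1/2}\Big(\int D(f)\,dx\Big)^{1/2}+\eta\,\e^{-1/2}\int D(f)\,dx .
\]
The integral of the last term over $(0,t)$ equals $\sqrt\e\,\md(t)$. Combining these bounds with \eqref{elldec} and \eqref{easy} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Note that $\e\le\kappa/2$ and $(1+\eta)^2\e/\eta\le2\kappa$. Let $\theta_*:=\min_{[0,T]}\theta$. By Young's inequality and the definition of $\md$,
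\[
C(1+\eta)\int_0^t(1+\sfH)^{1/2}\Big(\int D(f)\,dx\Big)^{1/2}ds\le\frac{\theta_*}4\md(t)+C'\kappa\int_0^t(1+\sfH)\,ds .
\]
Choose $\kappa_0\le1$ so small that the last term in Lemma \ref{lem_err} contributes at most $\frac{\theta_*}4\md(t)$. We have $\theta_*\md\le\theta\Sigma\le\sfK$ and $\sfH\le\sfK$. Proposition \ref{prop_mod} and Lemma \ref{lem_err} therefore give, for a.e.\ $t$,
\[
\sfK(t)\le\sfH_0+C\kappa+C\int_0^t\sfK\,ds+\frac12\sfK(t).
\]
Since $\sfK$ is essentially bounded, Gr\"onwall's lemma yields $\sfK(t)\le C(\sfH_0+\kappa)$ for a.e.\ $t$. As $\sfK\ge\sfH+\theta_*\md$ and $\md$ is continuous, \eqref{main_est} follows. \qed

\subsection{Proof of Corollary \ref{cor_main}}
By Theorem \ref{thm_main}, $\sfH(t)\ls\sfH_0+\kappa\le2$ for a.e.\ $t$. The bounds for $\na(\Phi-\bar\Phi)$ and for $g-\bar g$ in $L^2$ are contained in this estimate, and the bound for $f-M$ follows from \eqref{ckp}. For $|v|>2R$ we have $\bar g=0$ and $\jv^2\ls|v|^2-R^2$. Hence
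\[
\|\jv^2(g-\bar g)\|_{L^1}\ls\|g-\bar g\|_{L^2}+\iint(|v|^2-R^2)_+\,g\,dxdv\ls\sfH^{1/2}+\sfH .
\]
The last two assertions follow from $\int M\,dv=e^{\bar\Phi/\theta}$ and $\iint|v|^2M\,dxdv=3\theta$. \qed

\subsection{Remarks on the collision frequency}
We now prove Proposition \ref{prop_sharp}. The idea is that the transport conserves every integral $\iint\beta(f)\,dxdv$, whereas the limit $M$ does not. The collisions must account for the difference.

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
We first check the example. If $\bar\rho(0)\equiv1$, the maximum principle gives $\bar n(0)\equiv1$. If also $\pa_t\bar\rho(0)\not\equiv0$, then $\bar\rho(t)$, and hence $\bar n(t)$, is not constant for small $t>0$. By Proposition \ref{prop_reg}, $\ms(M)$ is conserved. Together with the strict Jensen inequality for the probability measure $\bar n\,dx$, this gives
\[
\frac32\log\frac{\theta(t)}{\theta(0)}=\int\bar n\log\bar n\,dx<\log\int\bar n^2dx .
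\]
Since $\|M\|_{L^2}^2=(4\pi\theta)^{-3/2}\int\bar n^2dx$, we conclude that $\|M(t)\|_{L^2}>\|M(0)\|_{L^2}$.

Now consider the sequence in the statement. By \eqref{ckp},
\[
\ms(f)-\ms(M)=\mh+\iint(f-M)\log M\,dxdv\to0,
\]
both at $t=0$ and in $L^\infty(0,T)$. As $\ms(M)$ is constant, the entropy inequality implies $\md(T)\to0$.

Let $\beta(0)=0$ and $\beta'\in C_c((0,\infty))$. In the rest of the proof the constants may depend on $\beta$. The function $y\beta'(y)^2$ is bounded and $B$ is integrable, so \eqref{Qbd} gives
\[
\int|\beta'(f)Q(f)|\,dv\ls\sqrt{nD(f)}+D(f).
\]
We test the renormalized equation with $\xi_L$ and let $L\to\infty$, using \eqref{cut} with $w=|\beta(f)|$. For a.e.\ $t$, this yields
\begin{equation}\label{cas}
\Big|\iint\big(\beta(f(t))-\beta(f_0)\big)\,dxdv\Big|\ls\Big(\frac\eta\e\,\md(T)\Big)^{1/2}+\md(T).
\end{equation}
The exceptional set of times can be taken common to all terms of the sequence and to a countable family of such functions $\beta$ increasing to $y^2$. Choose $t$ outside this set, with $\|M(t)\|_{L^2}\ne\|M(0)\|_{L^2}$ and $\sfH(t)\to0$. By monotone convergence, some $\beta$ in the family satisfies
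\[
\iint\beta(M(t))\,dxdv\ne\iint\beta(M(0))\,dxdv .
\]
Since $\beta$ is Lipschitz, the left-hand side of \eqref{cas} has a positive limit. Because $\md(T)\to0$, we obtain $\liminf(\eta/\e)\md(T)>0$, and then $\eta/\e\to\infty$.
\end{proof}

\section{Regularity estimates for $(\bar\Phi,\theta)$}\label{sec:reg}

The corrector contains one time derivative of $(\bar\Phi,\theta)$, and it was differentiated once more in Lemma \ref{lem_err}. We show here that Definition \ref{def_cl} provides both derivatives.

\begin{proposition}\label{prop_reg}
Let $(\bar g,\bar\Phi,\theta)$ be a classical solution of \eqref{lim} on $[0,T]$. Then
\[
\theta\in C^2([0,T]),\qquad \bar\Phi,\ \bar n\in C^2([0,T];W^{1,4}(\T^3))\cap C^1(\T^3\times[0,T]).
\]
Moreover,
\begin{equation}\label{adia}
\int\bar n\,dx=1,\qquad \frac32\theta'=\int\bar\Phi\,\pa_t\bar n\,dx,
\end{equation}
and $\ms(M(t))$ does not depend on $t$.
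\end{proposition}

\begin{proof}
The space $W^{1,4}(\T^3)$ is a Banach algebra, compactly embedded in $C(\T^3)$. Therefore
\[
\mathcal F(\phi,\tau):=\Big(-\Delta\phi+e^{\phi/\tau},\ \frac32\tau+\frac12\|\na\phi\|_{L^2}^2\Big)
\]
is a smooth map from $W^{1,4}\times(0,\infty)$ to $W^{-1,4}\times\R$. Its derivative at $(\bar\Phi(t),\theta(t))$ is a compact perturbation of the isomorphism $(\dot\phi,\dot\tau)\mapsto(-\Delta\dot\phi+\dot\phi,\frac32\dot\tau)$.

Let $(\dot\phi,\dot\tau)$ lie in the kernel of this derivative, and put $w:=\dot\phi-\dot\tau\bar\Phi/\theta$. Then
\[
-\Delta\dot\phi+\frac{\bar n}\theta w=0,\qquad \frac32\dot\tau+\int\na\bar\Phi\cdot\na\dot\phi\,dx=0 .
\]
Testing the first equation with $w$ and inserting the second gives
\[
\|\na\dot\phi\|_{L^2}^2+\frac{3\dot\tau^2}{2\theta}+\frac1\theta\int\bar nw^2dx=0 .
\]
Thus $\dot\tau=0$ and $\dot\phi=w=0$. By the Fredholm alternative and the inverse function theorem, $\mathcal F$ is a smooth diffeomorphism near each point $(\bar\Phi(t),\theta(t))$. The continuous curve $t\mapsto(\bar\Phi,\theta)$ is therefore as regular as its image
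\[
\mathcal F(\bar\Phi,\theta)=(\bar\rho,\ \bar\me_0-\bar\me_{\rm kin}),\qquad \bar\me_{\rm kin}:=\frac12\iint|v|^2\bar g\,dxdv .
\]

With $\bar j=\int v\bar g\,dv\in C^1(\T^3\times[0,T])$, the Vlasov equation gives
\[
\pa_t\bar\rho=-\na\cdot\bar j,\qquad \bar\me_{\rm kin}'=-\int\bar j\cdot\na\bar\Phi\,dx .
\]
So $\bar\rho\in C^2([0,T];W^{-1,4})$ and $\bar\me_{\rm kin}\in C^1$. It follows that $(\bar\Phi,\theta)$ is of class $C^1$ with values in $W^{1,4}\times\R$. Then $\bar\me_{\rm kin}\in C^2$, and hence $(\bar\Phi,\theta)$ is of class $C^2$. The same holds for $\bar n=e^{\bar\Phi/\theta}$. Both $\pa_t\bar\Phi$ and $\na\bar\Phi$ are now continuous in $(x,t)$, which gives the joint $C^1$ regularity.

The first identity in \eqref{adia} follows by integrating the Poisson equation. Differentiating the energy constraint, we find
\[
0=\frac32\theta'-\int\bar j\cdot\na\bar\Phi\,dx+\int\bar\Phi\,\pa_t(\bar\rho-\bar n)\,dx=\frac32\theta'-\int\bar\Phi\,\pa_t\bar n\,dx .
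\]
Finally,
\[
\frac d{dt}\ms(M)=\iint\pa_tM\log M\,dxdv=-\frac1\theta\Big(\frac32\theta'-\int\bar\Phi\,\pa_t\bar n\,dx\Big)=0 . \qedhere
\]
\end{proof}

\begin{remark}\label{rmk_glob}
The global well-posedness of \eqref{lim} for compactly supported ion data is proved in \cite{BGNS18}; see \cite{GI21} for the case of constant temperature. As for the Vlasov--Poisson system, $C^1$ regularity persists as long as the velocity support stays bounded. Indeed, $\theta$ is bounded above by the energy and below by the conservation of $\ms(M)$, and $\bar n\le\|\bar\rho\|_{L^\infty}$ by the maximum principle. The field is then log-Lipschitz, so the characteristic flow and $\bar\rho$ are H\"older continuous. Schauder's estimate bounds $\bar\Phi$ in $C^{2,\delta}$ for some $\delta>0$, and the flow is $C^1$. For $C^1_c$ ion data, the time $T$ in Theorem \ref{thm_main} can therefore be taken arbitrarily large.
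\end{remark}

\end{document}
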